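\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\usepackage[height=22.5cm,width=15.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Levi's problem and semipositive anticanonical bundles]
{Levi's problem for K\"ahler manifolds with semipositive anticanonical bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a connected K\"ahler manifold with a continuous plurisubharmonic exhaustion and a
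semipositive anticanonical bundle. Such a manifold need not be holomorphically convex.
We prove that its holomorphic reduction is nevertheless Stein: there is a holomorphic map $\pi$ with
connected fibers from $X$ onto a normal Stein space $Y$ such that $\cO(X)=\pi^*\cO(Y)$.
The metric on the anticanonical bundle may be singular, as long as its multiplier ideal is trivial.
Moreover, $X$ is holomorphically convex as soon as one fiber of $\pi$ is compact.
\end{abstract}

\maketitle

\section{Introduction}

Levi's problem asks what a plurisubharmonic (psh) exhaustion of a complex manifold says about its
holomorphic functions. If the exhaustion is smooth and strictly psh, then the manifold is Stein
by Grauert's theorem \cite{Gr58}. We call a manifold \textbf{pseudoconvex} if it has a continuous psh
exhaustion, and weakly $1$--complete if it has a smooth one. These manifolds need not be
holomorphically convex, and a non--compact one may have only constant holomorphic functions
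\cite{Gr63}.

\medskip
The problem has a form that allows for such examples. Identify two points of a connected manifold $X$
if no holomorphic function separates them. The quotient map $\pi:X\to Y$ is the
\textbf{holomorphic reduction} of $X$. At first $Y$ is only a set, and the question is whether it is a
Stein space for which $\pi$ is holomorphic and $\cO(X)=\pi^*\cO(Y)$.
For holomorphically convex $X$ this is Remmert's theorem \cite{Rem56}.
It can fail for a weakly $1$--complete K\"ahler threefold, see Example \ref{sharp}.

\medskip
Two kinds of positive results are known. Those of the first kind establish holomorphic convexity.
Ohsawa \cite{Oh81} proved it for weakly $1$--complete surfaces with a non--constant holomorphic
function, and Takayama \cite{Ta98} proved it in all dimensions for weakly $1$--complete manifolds with
\emph{positive} anticanonical bundle. Recently Chen and Xiao \cite[Theorem 1.4]{CX26}, extending work of
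V\^{\i}j\^{\i}itu, obtained it when $X$ maps to a Stein space in such a way that every irreducible
component of every fiber is compact or Stein. Results of the second kind allow $\pi$ to have
non--compact fibers, but they rely on a transitive group action to give $Y$ its complex structure.
They cover complex Lie groups \cite{Mo65} and pseudoconvex homogeneous spaces of complex Lie groups
\cite{GMO13}, \cite{Gi16}; see also \cite{Gi26}.

\medskip
Here we solve the problem for K\"ahler manifolds whose anticanonical bundle is only
\emph{semipositive}. As far as we know, this case was open in every dimension at least three, even
for trivial canonical bundle. Products of non--compact Cousin groups with $\C^k$ show that $\pi$ need
not be proper, so Remmert's construction does not apply.

Call a measure $\mu$ on $X$ \textbf{admissible} if in every chart $d\mu=e^{-h}dV$, where $dV$ is Lebesgue
measure, $h$ is psh and $e^{-h}$ is locally integrable. This is the same as a singular Hermitian metric on
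$K_X^{-1}$ with semipositive curvature and trivial multiplier ideal. An admissible measure exists, for
instance, if $K_X$ is trivial or if $X$ has a K\"ahler metric of nonnegative Ricci curvature.

\begin{thm}\label{main}
Let $X$ be a connected pseudoconvex K\"ahler manifold with an admissible measure $\mu$.
Then its holomorphic reduction $\pi:X\to Y$ is a holomorphic map onto a normal Stein space,
and the following hold.
\begin{enumerate}
\item $\pi_*\cO_X=\cO_Y$. In particular, $\cO(X)=\pi^*\cO(Y)$.
\item Every compact subset of $Y$ lies in the image of a compact subset of $X$.
\item The fibers of $\pi$ are connected, and a function holomorphic in a neighborhood of a fiber is
constant on that fiber.
\item If $X$ is weakly $1$--complete and the weights $h$ of $\mu$ are smooth, then
$\cO(\pi^{-1}(y))=\C$ for every regular value $y\in Y_{\rm reg}$ of $\pi$.
\end{enumerate}
\end{thm}

The question of holomorphic convexity can then be decided on a single fiber.

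\begin{thm}\label{convex}
Let $X$ be as in Theorem \ref{main} and let $n=\dim X$. Then $X$ is holomorphically convex if and only
if some fiber of $\pi$ is compact. This happens in each of the following cases.
\begin{enumerate}
\item There are $f_1,\dots,f_{n-1}\in\cO(X)$ with $df_1\wedge\dots\wedge df_{n-1}\not\equiv0$.
\item Some continuous psh function on $X$ is smooth and strictly psh near one point.
\end{enumerate}
\end{thm}

Takayama's theorem follows from (2), see Remark \ref{takayama}. The integrability condition on $\mu$ is
sharp: Theorem \ref{main} is false if one only asks that $e^{-th}$ be locally integrable for all $0<t<1$.
The K\"ahler assumption is needed for our $L^2$ estimates, so Theorem \ref{main} does not contain the
results on homogeneous spaces quoted above.

Section two provides the $L^2$ tools and the facts about vanishing orders that we need.
Theorem \ref{main} is proved in section three. Section four contains the proof of Theorem \ref{convex},
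a minimum principle for $\pi$, and the example.

\section{Technical preparations}

\subsection{Notation and standard facts}

Throughout, $X$ and $\mu$ are as in Theorem \ref{main}, $n=\dim X$, and $\varphi$ is a continuous psh
exhaustion. We set
\[
A:=\cO(X),\qquad X_c:=\{\varphi<c\},\qquad K_c:=\{\varphi\le c\}.
\]
Let $r$ be the largest integer for which there are $f_1,\dots,f_r\in A$ with
$df_1\wedge\dots\wedge df_r\not\equiv0$. Distances refer to a fixed K\"ahler metric, and
$u\vee v:=\max(u,v)$. The vanishing order of $g$ at $z$ is $\ord_z g$. Lelong numbers are normalized by
$\nu(\log|g|^2,z)=\ord_z g$. We use the following facts.

\begin{itemize}
\item[(F1)] The intersection of any family of analytic sets is analytic. On a given compact set it
agrees with the intersection of a finite subfamily.
\item[(F2)] If the common zeros of holomorphic functions $a_1,\dots,a_p$ lie in a non--empty analytic
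set $N$, then locally $\dist(\cdot,N)^\lambda\le C\max|a_i|$ for some integer $\lambda\geq1$
(\L ojasiewicz's inequality).
\item[(F3)] If $W\ne\emptyset$ is analytic and $g\in A$ has order at least $k$ at all points of
$W\cap K_{c+1}$, then $|g|\le C\dist(\cdot,W)^k$ near $K_c$ (Taylor's formula).
\item[(F4)] For each compact $K$ there is $\kappa>0$ such that $e^{-u}$ is $\mu$--integrable near
$z\in K$ whenever $u$ is psh near $z$ and $\nu(u,z)\le\kappa$.
\end{itemize}
For (F4), the openness theorem \cite{Be15}, \cite{GZ15} gives $p>1$ such that the functions
$e^{-ph}$ are locally integrable near $K$. By Skoda's lemma \cite[Chapter 5]{De12}, $e^{-u}$ is Lebesgue
integrable near $z$ if $\nu(u,z)<1$. H\"older's inequality now shows that any positive $\kappa<1-1/p$
will do.

\subsection{A splitting lemma}

A pseudoconvex K\"ahler manifold has a complete K\"ahler metric \cite[Th\'eor\`eme 1.3]{De82}.
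Demailly's existence theorem \cite[Th\'eor\`eme 5.1]{De82}, applied to $(n,1)$--forms with values in
$K_X^{-1}$, therefore takes the following form. The subscript ac denotes the absolutely continuous part.

\begin{thm}[Demailly]\label{L2}
Let $\Omega\subset X$ be a pseudoconvex open set, $\Psi$ a psh function on $\Omega$, and $\alpha$ a
$\dbar$--closed $(0,1)$--form on $\Omega$ with $L^2_{\rm loc}$ coefficients. Suppose that
$i\bar\alpha\wedge\alpha\le H\,(i\partial\dbar\Psi)_{\rm ac}$ almost everywhere, where $H\ge0$ and
$He^{-\Psi}$ is $\mu$--integrable. Then $\dbar\beta=\alpha$ has a solution with
\[
\int_\Omega|\beta|^2e^{-\Psi}d\mu\;\le\;\int_\Omega He^{-\Psi}d\mu .
\]
\end{thm}

No strict positivity is available on $X$, so we use cut--off functions whose derivatives are controlled
by the weight itself. The resulting lemma is a global analytic relative of Musta\c t\u a's formula for the
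multiplier ideal of a sum \cite{Mu02}.

Let $\mathscr P$ be the set of psh functions on $X$ that are finite and continuous outside the zero set
of some non--zero element of $A$. Fix a smooth $\theta:\mathbb R\to[0,1]$ with $\theta=0$ on
$(-\infty,-1]$ and $\theta=1$ on $[1,\infty)$.

\begin{lemma}\label{split}
Let $\Omega=X$ or $\Omega=X_c$, and let $u,v,w\in\mathscr P$. Let $g$ be holomorphic on an open subset of
$\Omega$ containing the closure in $\Omega$ of $\{v-u>-1\}$. Suppose that
\[
I:=\int_{\Omega\cap\{|u-v|<1\}}|g|^2e^{-w-u\vee v}\,d\mu<\infty .
\]
Then there is $G\in\cO(\Omega)$ such that
\[
\int_\Omega|G-\theta(v-u)g|^2e^{-w-u\vee v}\,d\mu\;\le\;CI ,
\]
where $C$ depends only on $\theta$.
\end{lemma}

\begin{proof}
Choose $g_0\in A\setminus\{0\}$ so that $u,v,w$ are finite and continuous on
$\Omega^*:=\Omega\setminus\{g_0=0\}$. Adding $1/|g_0|$ to an exhaustion of $\Omega$ shows that
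$\Omega^*$ is pseudoconvex. Continuous psh functions belong to $W^{1,2}_{\rm loc}$, so
\[
\alpha:=\dbar\big(\theta(v-u)g\big)=g\,\theta'(v-u)\,\dbar(v-u)
\]
has $L^2_{\rm loc}$ coefficients on $\Omega^*$. On this set
\[
i\partial\dbar\log(e^u+e^v)\;\ge\;\frac{e^{u+v}}{(e^u+e^v)^2}\;i\partial(v-u)\wedge\dbar(v-u).
\]
For smooth $u,v$ this is a direct computation. The general case follows by local regularization, which
converges locally uniformly and in $W^{1,2}_{\rm loc}$. The fraction exceeds $1/6$ where $|u-v|<1$.

Apply Theorem \ref{L2} on $\Omega^*$ with $\Psi:=w+\log(e^u+e^v)$, taking $H:=6\sup|\theta'|^2|g|^2$ on
$\{|u-v|<1\}$ and $H:=0$ elsewhere. Since $0\le\Psi-w-u\vee v\le\log2$, the holomorphic function
$G:=\theta(v-u)g-\beta$ on $\Omega^*$ satisfies the estimate. The weights $\Psi$ and $h$ are locally
bounded above on $\Omega$. Hence $G$ is locally square integrable on $\Omega$ and extends across
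$\{g_0=0\}$.
\end{proof}

\subsection{Approximation and division}

The next two lemmas are of a familiar type, the second being a weak form of Skoda's division theorem
\cite{Sk72}, \cite{De82}. Both follow quickly from Lemma \ref{split}.

\begin{lemma}\label{runge}
If $\rho$ is a continuous psh function on $X$, then $A$ is dense in $\cO(\{\rho<0\})$.
\end{lemma}

\begin{proof}
Let $g\in\cO(\{\rho<0\})$ and let $K\subset\{\rho<0\}$ be compact. Replacing $\rho$ by
$\rho\vee(\varphi-c)$ with $c$ large, we may assume that $\{\rho\le0\}$ is compact. Choose $a>0$ so that
$u:=a\rho+2<-2$ on $K$. The set $\{u\le1\}$ is compact in $\{\rho<0\}$. Apply Lemma \ref{split} on $X$ with
$v=0$ and $w=k\,((u+2)\vee0)$. Since $w\ge k$ on $\{|u|<1\}$, we obtain $G_k\in A$ with
$\int_{\{u<-2\}}|G_k-g|^2d\mu\le C'e^{-k}$. Thus $G_k\to g$ uniformly on $K$.
\end{proof}

\begin{lemma}\label{division}
Let $f_1,\dots,f_p\in A\setminus\{0\}$ and $|f|:=\max|f_i|$. If $g\in\cO(X_c)$ satisfies
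\[
\int_{X_c}|g|^2|f|^{-2(2p-1)}d\mu<\infty,
\]
then $g\in\sum f_i\,\cO(X_c)$. In particular, this holds if $|g|\le C|f|^{2p}$ on $X_c$.
\end{lemma}

\begin{proof}
If $p=1$, then $g/f_1$ is locally square integrable and hence holomorphic. If $p>1$, put
\[
u:=\log|f_p|^2,\qquad v:=\log\max_{i<p}|f_i|^2,\qquad w:=u+(2p-3)v .
\]
On $\{|u-v|<1\}$ the function $w+u\vee v$ differs from $(2p-1)\log|f|^2$ by a bounded amount. So Lemma
\ref{split} applies on $X_c$ and gives a function $G$. Write $\theta$ for $\theta(v-u)$. As $u$ and $v$ are
bounded above on $X_c$, the function $G-\theta g$ is square integrable for both measures
$e^{-(2p-3)v}\mu$ and $e^{-u}\mu$. Now $v\ge u\vee v-1$ where $\theta\ne0$, and $u\ge u\vee v-1$ where
$\theta\ne1$. Hence $\theta g$ is square integrable for the first measure and $(1-\theta)g$ for the second.
The same then holds for $G$ and $g-G$, respectively. By induction $G\in\sum_{i<p}f_i\,\cO(X_c)$ and
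$g-G\in f_p\,\cO(X_c)$.
\end{proof}

\begin{cor}\label{characters}
Let $K\subset X_c$ be compact. Every unital algebra homomorphism $\chi:A\to\C$ with
$|\chi(g)|\le C\sup_K|g|$ for all $g$ is the evaluation at a point of $K_c$.
\end{cor}

\begin{proof}
Otherwise finitely many $f_i\in\ker\chi$ have no common zero on $K_c$. By Lemma \ref{division},
$1=\sum f_ia_i$ with $a_i\in\cO(X_c)$. By Lemma \ref{runge}, the constant $1$ is then a uniform limit on
$K$ of elements of $\ker\chi$. This contradicts $\chi(1)=1$.
\end{proof}

\subsection{Orders of vanishing}

In this subsection we assume $r\ge1$. For $z\in X$ and $k\ge1$ set
\[
\ell_z(k):=\dim A/\{g\in A:\ord_zg\ge k\}.
\]
The lower bound below uses a Jacobian argument of Tougeron \cite{To72}.

\begin{lemma}\label{count}
We have $\ell_z(k)\le k^r$ for all $z$ and $k$. For each compact $K$ there is $\delta>0$ such that
$\ell_z(k)\ge\delta k^r$ for all $z\in K$ and all $k$.
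\end{lemma}

\begin{proof}
Fix $f=(f_1,\dots,f_r)\in A^r$ with $\omega:=df_1\wedge\dots\wedge df_r\not\equiv0$. Functions whose
$(k-1)$--jets are linearly independent at $z$ keep this property at nearby points, and so at some point
where $\omega\ne0$. Near such a point every $g\in A$ is a holomorphic function of $f$, because
$dg\wedge\omega=0$. There are at most $k^r$ monomials of degree less than $k$ in $r$ variables, and the
upper bound follows.

Let $d$ bound the vanishing order of $\omega$ on $K$, and let $z\in K$. In local coordinates some
$r\times r$ minor $J$ of the Jacobian matrix of $f$ has order at most $d$ at $z$. For a polynomial $P$,
Cramer's rule writes $J\cdot(\partial_iP)\circ f$ as a combination of first derivatives of $P\circ f$ with
holomorphic coefficients. Hence
\[
\ord_z(P\circ f)\le d+1+\ord_z((\partial_iP)\circ f).
\]
By induction on the degree, $\ord_z(P\circ f)\le(d+1)\deg P$ for $P\ne0$. With
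$j:=\lfloor(k-1)/(d+1)\rfloor$ we get
$\ell_z(k)\ge\binom{j+r}{r}\ge(j+1)^r/r!\ge k^r/(r!\,(d+1)^r)$.
\end{proof}

For an irreducible analytic set $W\subset X$ put $\ord_Wg:=\min_{z\in W}\ord_zg$. The minimum is attained
outside a proper analytic subset of $W$, so $\ord_W(gg')=\ord_Wg+\ord_Wg'$. The next lemma adapts a
length computation known from proofs of Izumi's inequality, cf.\ \cite{Iz85}, \cite{Re89}. The set $W$ need
not be compact, and no finiteness assumption is made on $A$.

\begin{lemma}\label{rigid}
Let $W\subset X$ be an irreducible analytic set. Suppose that $\ord_x\le q\ord_W$ on $A$ for some point $x$
and some integer $q\ge1$. Then for each compact $K$ there is $C$ such that $\ord_z\le C\ord_W$ on $A$ for
all $z\in W\cap K$.
\end{lemma}

\begin{proof}
Put $I_k:=\{g\in A:\ord_Wg\ge k\}$ and $L(k):=\dim A/I_k$. The hypothesis gives
$L(k)\le\ell_x(qk)\le(qk)^r$. Let $g\ne0$ and $z\in W\cap K$, and set $a:=\ord_Wg$ and $b:=\ord_zg\ge a$.
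We may assume $b\ge1$.

For $k\ge b$, all elements of $gA+I_k$ have order at least $b$ at $z$. Multiplication by $g$ identifies
$A/I_{k-a}$ with $(gA+I_k)/I_k$. Therefore
\[
\ell_z(b)\le L(k)-L(k-a).
\]
In particular $a\ge1$. Let $j:=\lceil b/a\rceil$ and add these inequalities for $k=b+a,\,b+2a,\dots,b+ja$.
Since $b+ja\le3b$, Lemma \ref{count} yields
\[
j\,\delta b^r\le j\,\ell_z(b)\le L(3b)\le(3qb)^r .
\]
Thus $b/a\le j\le(3q)^r/\delta$.
\end{proof}

\subsection{Gabrielov's theorem}

Let $F:(\C^n,0)\to(\C^m,0)$ be a holomorphic germ. Denote by $\mathfrak p\subset\C\{t\}$ and
$\mathfrak P\subset\C[[t]]$ the prime ideals of convergent and of formal series $P$ with $P\circ F=0$.
One always has
\[
\text{generic rank of }F\;\le\;\dim\C[[t]]/\mathfrak P\;\le\;\dim\C\{t\}/\mathfrak p .
\]

\begin{thm}[Gabrielov \cite{Ga73}; see also \cite{BCR21}]\label{gab}
If the first inequality is an equality, then so is the second.
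\end{thm}

In that case $\mathfrak P=\mathfrak p\,\C[[t]]$. Indeed, a prime ideal of $\C\{t\}$ generates a prime
ideal of the same height in $\C[[t]]$ \cite[Chapter III]{To72}.

\section{Proof of the main result}

\subsection{Strategy of the proof}

If $r=0$, then $Y$ is a point and there is nothing to prove. So let $r\ge1$. For $x\in X$ write
\[
Z:=\pi^{-1}(\pi(x)),\qquad A_k:=\{g\in A:\ord_xg\ge k\},\qquad\fm:=A_1 .
\]
The fiber $Z$ is the common zero set of $\fm$ and hence is analytic. There are three steps.

\begin{enumerate}
\item[(i)] The vanishing orders of elements of $A$ at any two points of $Z$ are comparable. This is the
central step, and it substitutes for compactness of $Z$.
\item[(ii)] By (i) and division, the completion of $A$ at $x$ is Noetherian of dimension $r$.
Gabrielov's theorem then produces a chart for $Y$ at $\pi(x)$.
\item[(iii)] The charts are compatible and define a Stein space.
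\end{enumerate}

\subsection{Comparison of orders along a fiber}

For an integer $q\ge1$ set
\[
N_q:=\{z\in X:\ \ord_xg\le q\ord_zg\ \text{ for all }g\in A\}.
\]
By (F1) these are analytic sets. They increase with $q$, and $x\in N_q\subset Z$.

The idea of shrinking a locus of non--integrability until a part of it can be isolated comes from
Angehrn--Siu \cite{AS95}, and it was brought to bear on the Levi problem by Takayama \cite{Ta98}.
In the following proof Lemma \ref{rigid} takes the place of their positive line bundle.

\begin{proposition}\label{izumi}
For every $x'\in Z$ there is a constant $C$ such that $\ord_{x'}\le C\ord_x$ on $A$.
\end{proposition}

\begin{proof}
Both orders vanish on $A\setminus\fm$. Suppose that $\ord_{x'}/\ord_x$ is unbounded on
$\fm\setminus\{0\}$. Choose $c$ with $x,x'\in X_c$. We construct $G\in\cO(X_c)$ with $G(x)=1$ and $G(x')=0$.
By Lemma \ref{runge} some element of $A$ then separates $x$ from $x'$, which is absurd.

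\medskip\noindent
\emph{The first weight.}
Let $\kappa$ be given by (F4) for $K_{c+1}$. Fix $q\ge4n/\kappa$ and put $N:=N_q$. By (F1) there are
$g_1,\dots,g_p\in\fm\setminus\{0\}$ such that each $z\in K_{c+1}\setminus N$ satisfies
$q\ord_zg_i<\ord_xg_i$ for some $i$. Set
\[
u:=\max_i\frac{n}{\ord_xg_i}\log|g_i|^2\;\in\;\mathscr P .
\]
At points of $K_{c+1}\setminus N$ the Lelong number of $4u$ is less than $4n/q\le\kappa$, so $e^{-4u}$ is
locally $\mu$--integrable there. The sheaf of holomorphic germs $a$ for which $|a|^2e^{-4u}$ is locally
$\mu$--integrable is coherent by Nadel's theorem \cite[Chapter 5]{De12}. Its zero set in $X_{c+1}$ lies in
$N$. Applying (F2) to local generators, we find $\lambda$ such that
\begin{equation}\label{loj}
\dist(\cdot,N)^{2\lambda}\,e^{-4u}\quad\text{is $\mu$--integrable near }K_c .
\end{equation}

\medskip\noindent
\emph{The second weight.}
Only finitely many irreducible components $W$ of $N$ meet $K_c$. Call such a component \emph{small} if
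$\ord_W/\ord_x$ is bounded on $\fm\setminus\{0\}$, and \emph{large} otherwise. By the definition of $N$,
Lemma \ref{rigid} applies to every component. Hence there is $C_0$ such that
\begin{equation}\label{small}
\ord_z\le C_0\ord_x\ \text{ on }\fm\qquad\text{whenever $z\in K_c$ lies on a small component.}
\end{equation}
Let $W_1,\dots,W_s$, $s\ge0$, be the large components and put $W_0:=\{x'\}$. Set
$\nu':=n\ord_{x'}g_1/\ord_xg_1$. Choose $\varepsilon>0$ and $\Lambda$ with
\[
(s+1)\varepsilon<n,\qquad3(s+1)\varepsilon C_0\le\kappa,\qquad\Lambda>\max(n,\lambda,\nu').
\]
For each $j=0,\dots,s$ there is $\gamma_j\in\fm\setminus\{0\}$ with
$\varepsilon\ord_{W_j}\gamma_j\ge\Lambda\ord_x\gamma_j$. Set
\[
v:=\sum_{j=0}^s\frac{\varepsilon}{\ord_x\gamma_j}\log|\gamma_j|^2\;\in\;\mathscr P .
\]
By (F3) we have, near $K_c$,
\begin{equation}\label{large}
e^v\le C\dist(\cdot,W_j)^{2\Lambda}\qquad(j=0,\dots,s).
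\end{equation}

\medskip\noindent
\emph{Integrability.}
We claim that $e^{-3u}$ is $\mu$--integrable on $B:=X_c\cap\{|u-v|<1\}$. It suffices to check this near each
$z\in K_c$, and there are three cases.

If $z\notin N$, then even $e^{-4u}$ is integrable near $z$.

If $z$ lies on a small component, then $\nu(3v,z)\le\kappa$ by \eqref{small}. Since
$e^{-3u}\le e^3e^{-3v}$ on $B$, (F4) applies.

In the remaining case $z\in N$ and all components of $N$ through $z$ are large. Near $z$ the distance to
$N$ is then the minimum of the distances to $W_1,\dots,W_s$. By \eqref{large}, on $B$ near $z$,
\[
e^{-3u}\le e\cdot e^{v}e^{-4u}\le C'\dist(\cdot,N)^{2\lambda}e^{-4u}.
\]
This is integrable by \eqref{loj}, and the claim is proved.

\medskip\noindent
\emph{Separation.}
The claim allows us to apply Lemma \ref{split} with $g=1$ and $w=u+v$. We get $G\in\cO(X_c)$ with
\begin{equation}\label{finite}
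\int_{X_c}|G-\theta(v-u)|^2\,e^{-u-v-u\vee v}\,d\mu<\infty .
\end{equation}
Take coordinates $\zeta$ centered at $x$. Let $\Gamma$ be a narrow open cone with vertex $x$ around a
direction in which none of the leading homogeneous parts of $\gamma_0,\dots,\gamma_s$ vanishes. Near the
vertex of $\Gamma$,
\[
u\le n\log|\zeta|^2+O(1),\qquad v=(s+1)\varepsilon\log|\zeta|^2+O(1).
\]
So $\theta(v-u)=1$ there. As $u$, $v$ and $h$ are locally bounded above, the measure in \eqref{finite} is at
least a positive multiple of $|\zeta|^{-2n}dV$. This has infinite mass on $\Gamma$ near the vertex, and hence
$G(x)=1$.

Now take coordinates centered at $x'$ and a narrow cone around a direction in which the leading part of
$g_1$ does not vanish. Near its vertex,
\[
u\ge\nu'\log|\zeta|^2+O(1),\qquad v\le\Lambda\log|\zeta|^2+O(1),
\]
the second inequality being \eqref{large} for $j=0$. Since $\Lambda>\nu'$, we have $\theta(v-u)=0$ there.
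Since $\Lambda>n$, the measure again has infinite mass. Hence $G(x')=0$.
\end{proof}

\begin{cor}\label{powers}
For every $c>\varphi(x)$ there are $f_1,\dots,f_p\in\fm$ and an integer $M\ge1$ such that
\[
A_{Mk}\subset f_1^k\,\cO(X_c)+\dots+f_p^k\,\cO(X_c)\qquad\text{for all }k\ge1 .
\]
In particular, each element of $A_{Mk}$ is a locally uniform limit on $X_c$ of elements of $\fm^k$.
\end{cor}

\begin{proof}
Proposition \ref{izumi}, with the two points interchanged, shows that $Z=\bigcup_qN_q$. By Baire's theorem
each irreducible component of $Z$ lies in some $N_q$. So $Z\cap K_{c+1}\subset N_q$ for a suitable $q$. By
(F1) and (F2) there are $f_1,\dots,f_p\in\fm\setminus\{0\}$ and $\lambda$ with
$\dist(\cdot,Z)^\lambda\le C\max|f_i|$ on $K_c$. Put $M:=2p\lambda q$.

If $g\in A_{Mk}$, then $g$ has order at least $2p\lambda k$ at all points of $Z\cap K_{c+1}$. By (F3),
$|g|\le C'(\max|f_i^k|)^{2p}$ on $X_c$, and Lemma \ref{division} applies to $f_1^k,\dots,f_p^k$. The last
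assertion follows from Lemma \ref{runge}.
\end{proof}

\subsection{Existence of charts}

\begin{proposition}\label{germ}
There are $F=(f_1,\dots,f_m)$ with $f_i\in\fm$ and an irreducible $r$--dimensional analytic germ
$(S,0)\subset(\C^m,0)$ such that $F$ maps $(X,x)$ into $(S,0)$, the homomorphism
$F^*:\cO_{S,0}\to\cO_{X,x}$ is injective, and its image contains $A$.
\end{proposition}

\begin{proof}
Embed $A$ in the ring of formal power series at $x$, and let $R$ be its closure in the Krull topology.
The ideal $R_k$ of elements of $R$ of order at least $k$ is the closure of $A_k$, and $R/R_k=A/A_k$. The
jets of a given order of elements of $A$ form a finite dimensional, hence closed, vector space. So by
Lemma \ref{runge} the Taylor series of every element of $\cO(X_c)$ lies in $R$.

Take $f_1,\dots,f_p$ and $M$ from Corollary \ref{powers}. Then $A_{Mk}\subset\sum f_i^kR$. The latter ideal
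is closed, because a continuous linear map between inverse limits of finite dimensional vector spaces has
closed image. Thus
\begin{equation}\label{formal}
R_{Mk}\subset f_1^kR+\dots+f_p^kR\qquad(k\ge1).
\end{equation}
Add functions $f_{p+1},\dots,f_m\in\fm$ so that $F:=(f_1,\dots,f_m)$ has generic rank $r$ and
$1,f_1,\dots,f_m$ span $R/R_M$. If $E$ denotes their linear span, then $R=E+\sum_{i\le p}f_iR$ by
\eqref{formal}. Iterating this identity shows that substitution of $F$ maps $\C[[t_1,\dots,t_m]]$ onto $R$.
So $R$ is a Noetherian local ring with maximal ideal $R_1$. By \eqref{formal} and Lemma \ref{count},
\[
\dim_\C R/(R_1)^k\le\ell_x(Mk)\le(Mk)^r .
\]
Hence the Krull dimension of $R$ is at most $r$, and Theorem \ref{gab} applies to $F$. The prime ideal of
convergent relations of $F$ therefore defines an irreducible germ $(S,0)$ of dimension $r$, and $F^*$ is
injective on $\cO_{S,0}$.

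Let $g\in\fm$. The map $(g,F)$ also has generic rank $r$, and its ring of formal series modulo formal
relations is again $R$. By Theorem \ref{gab} its formal relations are generated by convergent ones. Among
the formal relations is one of the form $t_0-\widehat Q(t_1,\dots,t_m)$. So some convergent relation $P$ has
$\partial P/\partial t_0(0)\ne0$. Solving $P(g,F)=0$ by the implicit function theorem, we get $g=Q\circ F$
near $x$ with $Q$ convergent.
\end{proof}

From now on we also regard the elements of $A$ as functions on the set $Y$. Call a map $\tau$ from a reduced
complex space $T$ to $Y$ \emph{regular} if $g\circ\tau$ is holomorphic for every $g\in A$ and
$\tau(T)\subset\pi(K)$ for some compact $K\subset X$.

\begin{lemma}\label{chart}
There are an irreducible representative $S$ of $(S,0)$ and a regular map $\iota:S\to Y$ such that
$\iota(0)=\pi(x)$ and $F\circ\iota={\rm id}_S$. If $\tau:T\to Y$ is regular and $\tau(a)=\pi(x)$, then on a
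neighborhood of $a$ the map $F\circ\tau$ takes values in $S$ and $\tau=\iota\circ F\circ\tau$.
\end{lemma}

\begin{proof}
For $g\in A$ let $g^\flat\in\cO_{S,0}$ be the unique germ with $g^\flat\circ F=g$. The map $g\mapsto g^\flat$
is an algebra homomorphism. Let $S_1\supset S_2\supset\cdots$ be a basis of irreducible neighborhoods of $0$
in a representative of the germ, and set
\[
E_{j,k}:=\{g\in A:\ g^\flat\text{ extends holomorphically to }S_j\text{ with }|g^\flat|\le k\}.
\]
These sets are convex and symmetric, and they cover the Fr\'echet space $A$. They are also closed.
Indeed, the identity $g^\flat\circ F=g$ holds for all $g\in E_{j,k}$ on a fixed connected neighborhood of $x$,
so it passes to the limits provided by Montel's theorem on $S_j$. By Baire's theorem some $E_{j,k}$ is a
neighborhood of zero. Put $S:=S_j$. Then every $g^\flat$ extends to $S$, and
$\sup_S|g^\flat|\le C\sup_K|g|$ for some compact $K$ and some $C$ independent of $g$.

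Choose $c$ with $K\subset X_c$. For $t\in S$ the homomorphism $g\mapsto g^\flat(t)$ is the evaluation at a point
of $K_c$, by Corollary \ref{characters}. Let $\iota(t)$ be the image of this point in $Y$. Then
$g\circ\iota=g^\flat$ for all $g\in A$. So $\iota$ is regular, $\iota(0)=\pi(x)$ and $F\circ\iota={\rm id}_S$.

Now let $\tau$ be as in the statement, and let $\mathfrak n$ be the maximal ideal of $\cO_{T,a}$. Apply
Corollary \ref{powers} with $c$ so large that $\tau(T)$ lies in the image of a compact subset of $X_c$. For
$g\in A_{Mk}$ the function $g\circ\tau$ is then a uniform limit of functions whose germs lie in
$\mathfrak n^k$. Ideals of $\cO_{T,a}$ are closed under such limits, so
\begin{equation}\label{transfer}
g\in A_{Mk}\quad\Longrightarrow\quad g\circ\tau\in\mathfrak n^k .
\end{equation}
Let $g\in\fm$ and let $P$ be a convergent series with $P(g,F)=0$ near $x$. If $P_k$ is its Taylor polynomial
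of degree $Mk$, then $P_k(g,F)\in A_{Mk}$. By \eqref{transfer}, the germ $P(g\circ\tau,F\circ\tau)$ lies in
$\mathfrak n^k$ for every $k$, and so it is zero.

Apply this first to generators of the ideal of $(S,0)$. It follows that $F\circ\tau$ maps a neighborhood
$T'$ of $a$ into $S$. We may assume that all irreducible components of $T'$ contain $a$. Next apply it to
$t_0-Q(t)$, where $Q$ represents $g^\flat$. This gives $g\circ\tau=g\circ\iota\circ F\circ\tau$ near $a$, and
hence on all of $T'$. Since $\fm$ separates the points of $Y$, we have $\tau=\iota\circ F\circ\tau$ on $T'$.
\end{proof}

We call the injective map $\iota$ a \emph{chart centered at} $\pi(x)$.

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\iota:S\to Y$ be a chart and $a\in S$. Let $\iota':S'\to Y$ be a chart centered at $\iota(a)$, and let
$F$ and $F'$ be the corresponding tuples. By Lemma \ref{chart}, near $a$ we have $\iota=\iota'\circ\sigma$ with
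the holomorphic map $\sigma:=F'\circ\iota$. The composition of $\sigma$ with the holomorphic map
$F\circ\iota'$ is the inclusion of $S$ in $\C^m$. So $\sigma^*:\cO_{S',0}\to\cO_{S,a}$ is surjective. Both rings
have dimension $r$ and the first is a domain. Hence $\sigma^*$ is bijective and $\sigma$ is biholomorphic
near $a$.

Any two charts can be compared at a common point through a third chart centered there. So they overlap in
open sets, with biholomorphic transition maps. This makes $Y$ a reduced complex space of pure dimension
$r$ on which the elements of $A$ are holomorphic. It is Hausdorff because they separate its points. By Lemma
\ref{chart} all regular maps are holomorphic. In particular $\pi$ is holomorphic, since it is regular on
relatively compact open sets. It follows that $Y$ is connected and $\sigma$--compact and that
$\pi^*\cO(Y)=A$. Statement (2) holds because the charts are regular.

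\medskip
Let $L\subset Y$ be compact. By (2), $L\subset\pi(K)$ with $K$ compact in some $X_c$. By Corollary
\ref{characters}, the $\cO(Y)$--hull of $L$ lies in the compact set $\pi(K_c)$. So $Y$ is holomorphically
convex as well as holomorphically separable, that is, Stein.

\medskip
There is a proper injective holomorphic map from $Y$ to some $\C^k$ \cite{Na60}. The preimages $U$ of balls
form a basis of the topology of $Y$, and $\pi^{-1}(U)=\{\rho<0\}$ for a smooth psh function $\rho$ on $X$. By
Lemma \ref{runge}, any $g\in\cO(\pi^{-1}(U))$ is a locally uniform limit of elements of $A$. By (2), these
converge locally uniformly on $U$ as well. Hence $g\in\pi^*\cO(U)$, which proves (1).

A bounded holomorphic function on $U\cap Y_{\rm reg}$ pulls back to a function that extends to $\pi^{-1}(U)$
by Riemann's theorem. By (1) it therefore extends to $U$. Thus $Y$ is normal.

\medskip
Let $g$ be holomorphic on a neighborhood $V$ of a fiber $Z=\pi^{-1}(y)$, and fix $c$. The compact set
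$\pi(K_c\setminus V)$ does not contain $y$. So for a small basic neighborhood $U$ of $y$ the set
\[
\Omega:=X_c\cap\pi^{-1}(U)=\{\rho\vee(\varphi-c)<0\}
\]
lies in $V$. By Lemma \ref{runge}, every holomorphic function on $\Omega$ is constant on $Z\cap X_c$. As $c$
is arbitrary, $g$ is constant on $Z$. Applied to locally constant functions, this shows that $Z$ is
connected. This proves (3).

\medskip
Finally, let $\varphi$ and the weights $h$ be smooth, let $y\in Y_{\rm reg}$ be a regular value, and let
$g\in\cO(Z)$. Choose $f=(f_1,\dots,f_r)\in A^r$ and $U$ so that $f$ is a bounded coordinate system on $U$
centered at $y$. The set $\Omega$ above has the smooth psh exhaustion $1/(c-\varphi)-1/\rho$, and
$Z\cap X_c$ is the zero set of $f$ in $\Omega$.

We use the Ohsawa--Takegoshi--Manivel theorem \cite[Theorem 4.1]{De00} in the following form. Let $\Omega$
be a weakly $1$--complete K\"ahler manifold, $\mathcal L$ a line bundle with a smooth semipositive metric,
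and $f:\Omega\to\C^r$ a bounded holomorphic map that is submersive along $\{f=0\}$. Then a holomorphic
section $g$ of $K_\Omega\otimes\mathcal L$ on $\{f=0\}$ extends to $\Omega$ if
$|g|^2|df_1\wedge\dots\wedge df_r|^{-2}$ is integrable on $\{f=0\}$.

Take $\mathcal L=K_\Omega^{-1}$. The integral is finite because $Z\cap X_c$ is relatively compact in $Z$. So
$g$ extends from $Z\cap X_c$ to $\Omega$ and is therefore constant on $Z\cap X_c$. Letting $c\to\infty$
proves (4).
\end{proof}

\section{Consequences and an example}

\subsection{Holomorphic convexity}

\begin{proof}[Proof of Theorem \ref{convex}]
A fiber of $\pi$ lies in the holomorphic hull of each of its points. So all fibers are compact if $X$ is
holomorphically convex. Conversely, suppose that the set $Y_0$ of points with compact fiber is not empty.
It suffices to show that $\pi$ is proper, and we may assume $r\ge1$.

Let $V\Subset Y$ be a connected open set that meets $Y_0$, and choose $c$ with $V\subset\pi(K_c)$. The fibers
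are connected, and $\varphi$ is constant on the compact ones. So a compact fiber over $V$ lies in $K_c$,
whereas a non--compact one meets $\{\varphi=c+1\}$. Thus $V\setminus Y_0=V\cap\pi(\{\varphi=c+1\})$ is closed
in $V$.

Let $E$ be the union of $Y_{\rm sing}$ and the set of values that $\pi$ takes at its critical points in
$K_{c+1}\cap\pi^{-1}(Y_{\rm reg})$. This set is closed. It has zero $(2r-1)$--dimensional Hausdorff measure,
because the critical set is a countable union of complex manifolds on which $\pi$ has constant rank less
than $r$. As $Y$ is normal, $V':=V\setminus E$ is connected and dense in $V$.

If $y\in V'\setminus Y_0$, then $\pi$ is a submersion at a point over $y$ with $\varphi=c+1$. All nearby fibers
then leave $K_c$ and are non--compact. So $V'\setminus Y_0$ is open and closed in $V'$. The non--empty open
set $V\cap Y_0$ meets $V'$, and therefore $V'\subset Y_0$. If the open set $\pi^{-1}(V)\setminus K_c$ were not
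empty, it would contain a point at which $\pi$ is a submersion. Its image would then meet $V'$, which is
impossible. Hence $\pi^{-1}(V)\subset K_c$. Such sets $V$ exhaust $Y$, so $\pi$ is proper.

\medskip
In case (1) we have $r\ge n-1$, and the fiber over a regular value is a point or a connected Riemann surface.
A non--compact Riemann surface is Stein and so has a Stein neighborhood in $X$ \cite{Si76}. This would
contradict Theorem \ref{main}\,(3). Hence the fiber is compact.

In case (2) let $\rho$ be the given function. Choose coordinates $\zeta$ on a ball where $\rho$ is smooth and
strictly psh, and a cut--off function $\eta$ supported in the ball and equal to $1$ near its center. For
large $C$ the function $\Psi:=C\rho+(n+1)\eta\log|\zeta|^2$ is psh on $X$ and strictly psh on the support of
$d\eta$. Solve $\dbar\beta_i=\zeta_i\dbar\eta$ by Theorem \ref{L2}. The estimate forces $\beta_i$ to vanish
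to second order at the center. So the functions $\eta\zeta_i-\beta_i\in A$ are local coordinates there,
and we are in case (1).
\end{proof}

\begin{remark}\label{takayama}
Let $X$ be connected and pseudoconvex, and let $K_X^{-1}$ have a smooth metric with positive curvature
form $\Theta$. The total space $\widehat X$ of $K_X$ has trivial canonical bundle. If $|\xi|^2$ denotes the
squared fiber norm, then $\Theta+i\partial\dbar|\xi|^2$ is a K\"ahler form on $\widehat X$, and
$\varphi+|\xi|^2$ is a psh exhaustion. The function $|\xi|^2$ is strictly psh off the zero section. By Theorem
\ref{convex}\,(2), $\widehat X$ is holomorphically convex, and hence so is its closed submanifold $X$. This
recovers the theorem of \cite{Ta98}.
\end{remark}

\subsection{A minimum principle}

In \cite{GMO13} and \cite{Gi16}, Kiselman's minimum principle \cite{Ki78} is used to push psh exhaustions
down homogeneous fibrations. The same can be done along $\pi$, without a group action.

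\begin{proposition}
In the situation of Theorem \ref{main}, $\psi(y):=\min_{\pi^{-1}(y)}\varphi$ is a continuous psh exhaustion
of $Y$.
\end{proposition}

\begin{proof}
We first show that $\pi(\{\rho<0\})$ is open and Stein for every continuous psh $\rho$ on $X$. Each component
of $\{\rho<0\}$ satisfies the hypotheses of Theorem \ref{main}, with the exhaustion $\varphi-1/\rho$. Let $Y'$
be its holomorphic reduction. The induced map $Y'\to Y$ is locally regular and hence holomorphic. By Lemma
\ref{runge} it is injective, $\dim Y'=r$, and different components have disjoint images. Since $Y$ is normal,
the map is an open embedding, and the assertion follows.

Thus $\{\psi<c\}=\pi(X_c)$ is open, while $\{\psi\le c\}=\pi(K_c)$ is compact. So $\psi$ is a continuous
exhaustion. The holomorphic reduction of $X\times\C$ maps holomorphically and bijectively onto the normal
space $Y\times\C$, and so coincides with it. Applying the assertion to $\varphi+{\rm Re}\,t$ on $X\times\C$,
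we see that $\{\psi+{\rm Re}\,t<0\}$ is Stein. For a holomorphic disc $\gamma:\Delta\to Y$, the domain
$\{\psi\circ\gamma+{\rm Re}\,t<0\}\subset\Delta\times\C$ is then Stein, and this means that $\psi\circ\gamma$
is subharmonic. By the disc criterion of \cite{FN80}, $\psi$ is psh.
\end{proof}

\subsection{Sharpness of the integrability condition}

The following is a variation on the familiar example of a flat line bundle of infinite order,
cf.\ \cite{Gr63}.

\begin{example}\label{sharp}
Let $C$ be an elliptic curve, $L$ an ample line bundle on $C$, and $P$ a line bundle of degree zero and
infinite order. Let $X$ be the total space of $L^{-1}\oplus P^{-1}$, with local coordinates
$(\zeta,w_1,w_2)$, where $d\zeta$ is a global form on $C$. This threefold is quasi--projective. For a negative
metric on $L^{-1}$ and a flat one on $P^{-1}$, the squared fiber norm is a smooth psh exhaustion. The form
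$d\zeta\wedge dw_1\wedge dw_2/(w_1w_2)$ defines a measure with psh weights $h=\log|w_1w_2|^2$, and $e^{-th}$ is
locally integrable for all $0<t<1$.

Since $H^0(C,P^k)=0$ for $k\ge1$, all holomorphic functions on the hypersurface $D:=\{w_1=0\}$ are constant.
Suppose that $\cO(X)=\pi^*\cO(Y)$ for a holomorphic map $\pi$ to a Stein space $Y$. Then $\pi(D)$ is a point
$y$. The functions on $Y$ whose germ lies in the square of the maximal ideal at $y$ have finite
codimension, and their pull--backs vanish to second order along $D$. On the other hand, for every $k\ge0$ a
non--zero section of $L\otimes P^k$ defines a function $s_k(\zeta)w_1w_2^k$ on $X$. These functions are linearly
independent modulo those vanishing to second order along $D$. So no such $\pi$ exists.
\end{example}

\end{document}
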